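\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[utf8]{inputenc}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Bd}{\mathbb B_d}
\newcommand{\Sd}{\mathbb S_d}
\newcommand{\TT}{\mathbb T}
\newcommand{\one}{\mathbf 1}
\newcommand{\Id}{\mathrm{Id}}

\begin{document}

\title[A short proof of essential norm estimates]
{A short proof of Bayart's essential norm estimates between different Hardy spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove Bayart's estimate for the essential norm of a composition operator from
$H^p$ to $H^q$, $p>q$, on the disc and on the ball, without Carleson embedding
theorems between different exponents and without maximal functions. The argument
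includes $p=\infty$, and it also gives his theorems on multipliers.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{General context}
Let $T$ be a bounded operator from a closed subspace $X$ of an $L^p$-space to a
closed subspace $Y$ of an $L^q$-space. Its essential norm $\|T\|_{e,p\to q}$ is its
distance to the compact operators from $X$ to $Y$. For $p>q$, Bayart \cite{Bay24}
has estimated this distance for composition operators and computed it for
multipliers. The purpose of this note is to reach these results by a shorter route.

\subsection{Composition operators}
Let $\Bd$ be the unit ball of $\mathbb C^d$ and let $\sigma$ be the normalized
surface measure on its boundary $\Sd$. Holomorphic functions are extended to $\Sd$
by their radial limits, so that $H^p=H^p(\Bd)$ is a closed subspace of $L^p(\sigma)$.

Consider a holomorphic map $\varphi:\Bd\to\Bd$ such that
$C_\varphi:f\mapsto f\circ\varphi$ is bounded on $H^t$ for one, or equivalently
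every, finite $t$. By Littlewood's theorem, this is no restriction when $d=1$. Put
$E=\{\xi\in\Sd:\ |\varphi(\xi)|=1\}$. The image of $\sigma_{|E}$ under $\varphi$ has
a density $F_\varphi$ with respect to $\sigma$:
\begin{equation}\label{eq:F}
\int_E h\circ\varphi\,d\sigma=\int_{\Sd}hF_\varphi\,d\sigma
\qquad\text{for all Borel functions }h\geq0.
\end{equation}
The following statement is the main result of \cite{Bay24} (Theorem 1.1 there for
the disc, Theorem 3.1 for the ball), with the endpoint $p=\infty$ included.

\begin{theorem}\label{thm:main}
Let $\varphi$ be as above, let $1\leq q<p\leq\infty$ and let $s=p/(p-q)$, with
$s=1$ if $p=\infty$. Then
$$\|F_\varphi\|_s^{1/q}\leq\|C_\varphi\|_{e,p\to q}
\leq\min(2,\|P_q\|)\,\|F_\varphi\|_s^{1/q},$$
where $P_q$ is the Szeg\H{o} projection of $L^q(\sigma)$ onto $H^q$ and
$\|P_1\|=\infty$. In particular,
$\|C_\varphi\|_{e,p\to2}=\|F_\varphi\|_s^{1/2}$.
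\end{theorem}

It contains the criterion of Jarchow \cite{Jar98} and Goebeler \cite{Goe01}:
$C_\varphi:H^p\to H^q$ is compact exactly when $\sigma(E)=0$. Estimates in terms of
$\sigma(E)$ were found by Gorkin and MacCluer \cite{GM04} (see also \cite{FZ07}).
They test $C_\varphi$ on powers of an inner function, and they approximate it by
$f\mapsto P_q(\one_{\{|\varphi|<1-\varepsilon\}}\,f\circ\varphi)$. This approximation
is not available for $q=1$, a case which Demazeux \cite{Dem11} treated with Carleson
measures. Bayart's upper bounds also go through Carleson measures. He first studies
the embeddings $H^p\to L^q(\mu)$, using a theorem of Pau \cite{Pau16} and the
admissible maximal function. A transfer between these embeddings and $C_\varphi$
gives the constant $\|P_q\|$. The constant $2$ comes from a second use of the maximal
function, combined with Cauchy estimates.

We shall need none of these steps. We regard $C_\varphi$ as taking its values in
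$L^q(\sigma)$ and cut it exactly along $E$:
\begin{equation}\label{eq:split}
C_\varphi=A+B,\qquad Af=\one_E\,C_\varphi f,\qquad
Bf=\one_{\Sd\setminus E}\,C_\varphi f.
\end{equation}
The operator $B$ is compact by the theorems of Montel and Vitali. We then smooth in
the target space $L^q(\sigma)$ rather than in $H^p$. The smoothing acts on $A$ and on
$B$ separately, and compactness is all that has to be known about $B$. Each upper
bound then takes one line.

This is where the simplification lies. The idea of cutting and projecting, and the
test functions for the lower bound, are taken from \cite{GM04} and \cite{Bay24}. The
short computation of $\|A\|$ is Bayart's, and we include it for completeness.

\subsection{Multipliers}
Our proof of the lower bound also applies to the operators $M_u:f\mapsto uf$. Let
$\mathcal H^p$ denote the Hardy spaces of Dirichlet series of \cite{HLS97,Bay02}.

\begin{theorem}\label{thm:dirichlet}
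Let $1\leq q\leq p\leq\infty$ with $q<\infty$, and let $1/r=1/q-1/p$. Every
$D\in\mathcal H^r$ satisfies $\|M_D\|_{e,p\to q}=\|D\|_r$.
\end{theorem}

\begin{theorem}\label{thm:lebesgue}
Let $1\leq q<p\leq\infty$ and $1/r=1/q-1/p$. Let $(\Omega,\mu)$ be a $\sigma$-finite
measure space with diffuse part $\Omega_0$. Every $u\in L^r(\mu)$ satisfies
$\|M_u\|_{e,p\to q}=\|u\one_{\Omega_0}\|_r$.
\end{theorem}

These statements contain Theorems 1.2, 1.3 and 1.4 of \cite{Bay24}. For $p=\infty$
and $q\neq2$, they remove a factor $1/2$ from the lower bounds of \cite{FGS,Bay24}.
We claim no novelty for Theorem \ref{thm:lebesgue}, since Kiwerski and Tomaszewski
\cite{KT} have computed essential norms of multipliers between general K\"othe
spaces, also with the help of Rademacher functions. The further results of
\cite{Bay24}, on general embeddings, weighted composition operators and spectra, are
not discussed here.

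\subsection{A general argument}
All our lower bounds come from the next lemma. It is a variant of the classical
conjugation by powers of the shift, which shows that a nonzero Toeplitz operator is
not compact (compare \cite{BH64}). We say that a sequence $(w_n)$ in the unit ball of
$L^\infty(\mu)$ is \emph{weak-star null} if $\int w_n\psi\,d\mu\to0$ for every
$\psi\in L^1(\mu)$. On a probability space, an orthonormal sequence of unimodular
functions has this property, by Bessel's inequality and the density of $L^2$ in $L^1$.

\begin{lemma}\label{lem:general}
Let $\mu$ be $\sigma$-finite, let $1\leq q<\infty$, and let $T$ be a bounded operator
from a Banach space $X$ to a closed subspace $Y$ of $L^q(\mu)$. Let $(x_n)$ lie in
the unit ball of $X$, let $(w_n)$ be weak-star null, and assume that $w_nTx_n=y$ does
not depend on $n$. Then $\|T\|_e\geq\|y\|_q$.
\end{lemma}

\begin{proof}
Let $K:X\to Y$ be compact. Along a subsequence, $Kx_n$ converges in norm to some $h$,
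so that $w_nKx_n=w_nh+w_n(Kx_n-h)$ tends weakly to $0$ in $L^q(\mu)$. Thus $y$ is the
weak limit of the functions $w_n(T-K)x_n$, whose norms are at most $\|T-K\|$.
\end{proof}

\section{Composition operators}

\subsection{Some facts on Hardy spaces}
We use three standard facts. The first two are also taken as known in \cite{Bay24}.

\smallskip
\noindent(F1) \emph{Boundary values.} If $N\subset\Sd$ is a null set, then so is
$E\cap\varphi^{-1}(N)$; this is why $F_\varphi$ exists. For $f\in H^p$, the radial
limit of $C_\varphi f$ at almost every $\xi\in\Sd$ is $f(\varphi(\xi))$. See
\cite[Corollary 3.38]{CM95} and \cite[Lemma 1.6]{Mac85}.

\smallskip
\noindent(F2) \emph{Prescribed moduli.} There is $I\in H^\infty$ with $I(0)=0$ and
$|I|=1$ a.e.\ on $\Sd$. Every continuous $G:\Sd\to(0,\infty)$ is a.e.\ the modulus of
a function in $H^\infty$. On the disc this is explicit: take $I(z)=z$ and the outer
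function
$$z\mapsto\exp\int_\TT\frac{\xi+z}{\xi-z}\log G(\xi)\,d\sigma(\xi).$$
For $d\geq2$ it is the theorem of Aleksandrov and L{\o}w \cite{Ale82,Low82} (see also
\cite{Rud86}). It is needed only for the lower bound.

\smallskip
\noindent(F3) \emph{Poisson integrals.} For $0<\rho<1$, let
$$Q_\rho h(\xi)=\int_{\Sd}\frac{1-\rho^2}{|\rho\xi-\eta|^{2d}}\,h(\eta)\,d\sigma(\eta),
\qquad\xi\in\Sd.$$
On $L^q(\sigma)$, $1\leq q<\infty$, these operators are contractions which tend
pointwise to $\Id$ as $\rho\to1$ (see \cite[Chapter 6]{ABR01}). They are compact,
since their kernels are continuous. They map $H^q$ into itself, since
$Q_\rho f=f(\rho\,\cdot)$ for $f\in H^q$.

\subsection{The essential norm}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $A,B:H^p\to L^q(\sigma)$ be the bounded operators defined in \eqref{eq:split}.

\smallskip
\noindent\emph{Step 1: $\|A\|^q=\|F_\varphi\|_s$.} By (F1), \eqref{eq:F} and
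H\"older's inequality,
$$\|Af\|_q^q=\int_{\Sd}|f|^qF_\varphi\,d\sigma\leq\|F_\varphi\|_s\|f\|_p^q.$$
Conversely, if $G>0$ is continuous, (F2) provides $f$ with $|f|^q=G$ a.e., whence
$\int GF_\varphi\,d\sigma\leq\|A\|^q\|G\|_{p/q}$. If $p=\infty$, take $G=1$. If
$p<\infty$, this inequality extends to all nonnegative $G\in L^{p/q}(\sigma)$ by
density and Fatou's lemma. In both cases we get $\|F_\varphi\|_s\leq\|A\|^q$.

\smallskip
\noindent\emph{Step 2: $B$ is compact.} Let $(f_n)$ be bounded in $H^p$. By Montel's
theorem, we may pass to a subsequence which converges at every point of $\Bd$. Since
$\varphi(\xi)\in\Bd$ for almost every $\xi\notin E$, the sequence $(Bf_n)$ converges
a.e. It is bounded in $L^p(\sigma)$, because $C_\varphi$ is bounded on $H^p$. As
$q<p$, the functions $|Bf_n|^q$ are uniformly integrable, and $(Bf_n)$ converges in
$L^q(\sigma)$ by Vitali's convergence theorem.

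\smallskip
\noindent\emph{Step 3: the upper bounds.} By (F3), $Q_\rho C_\varphi$ is a compact
operator from $H^p$ to $H^q$. Hence
\begin{equation}\label{eq:upper}
\|C_\varphi\|_{e,p\to q}\leq\|(\Id-Q_\rho)(A+B)\|\leq2\|A\|+\|(\Id-Q_\rho)B\|.
\end{equation}
The last term tends to $0$ as $\rho\to1$, because $B$ is compact and the contractions
$Q_\rho$ tend to $\Id$ uniformly on compact sets. For $q>1$, the operator
$P_qB:H^p\to H^q$ is compact and $C_\varphi-P_qB=P_qA$, so that
$\|C_\varphi\|_{e,p\to q}\leq\|P_q\|\,\|A\|$.

\smallskip
\noindent\emph{Step 4: the lower bound.} Take $I$ as in (F2). Its powers are
orthonormal, since $\int I^n\overline{I^m}\,d\sigma=I(0)^{n-m}=0$ for $n>m$. It
follows that $w_n=\one_E\,\overline{I^n\circ\varphi}$ is weak-star null. Indeed, for
$\psi\in L^1(\sigma)$, the image of $\one_E\psi\,d\sigma$ under $\varphi$ has a
density $k\in L^1(\sigma)$ by (F1), and
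$$\int_{\Sd}w_n\psi\,d\sigma=\int_{\Sd}\overline{I^n}\,k\,d\sigma\to0.$$
Now let $\|f\|_p\leq1$. Then $\|I^nf\|_p\leq1$, and $w_nC_\varphi(I^nf)=Af$ because
$|I\circ\varphi|=1$ a.e.\ on $E$, again by (F1). Lemma \ref{lem:general} gives
$\|C_\varphi\|_{e,p\to q}\geq\|Af\|_q$. Therefore
$\|C_\varphi\|_{e,p\to q}\geq\|A\|$.
\end{proof}

\begin{remark}
The constant $2$ may be lowered to $2^{|1-2/q|}$. Indeed, $\Id-Q_\rho$ multiplies the
spherical harmonics of degree $j$ by $1-\rho^j$, so it is a contraction of
$L^2(\sigma)$. Its norm on $L^1(\sigma)$ and on $L^\infty(\sigma)$ is at most $2$. By
the Riesz--Thorin theorem, its norm on $L^q(\sigma)$ is at most $2^{|1-2/q|}$, and
this bound can be used in \eqref{eq:upper}. The same interpolation, for Fej\'er means,
appears in \cite[Theorem 3.1]{Sha21}.
\end{remark}

\section{Multipliers}

\subsection{Spaces of Dirichlet series}
The Bohr lift identifies $\mathcal H^t$ isometrically with $H^t(\TT^\infty)$ for
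$1\leq t\leq\infty$, and it respects products \cite{HLS97,Bay02}. We may thus work on
$\TT^\infty$ with its Haar measure.

\begin{proof}[Proof of Theorem \ref{thm:dirichlet}]
H\"older's inequality gives $\|M_D\|_{e,p\to q}\leq\|D\|_r$. Let $g$ be a
trigonometric polynomial in $z_1,\dots,z_N$, $N\geq1$, with $\|g\|_p\leq1$, and put
$m=z_1\cdots z_N$. For all large $n$, the function $x_n=m^ng$ is an analytic
polynomial in the unit ball of $H^p(\TT^\infty)$. The functions
$w_n=\overline{m}^{\,n}$ are unimodular and orthonormal, and $w_nM_Dx_n=Dg$. By Lemma
\ref{lem:general}, $\|M_D\|_{e,p\to q}\geq\|Dg\|_q$. If $p=\infty$, take $g=1$. If
$p<\infty$, the trigonometric polynomials are dense in $L^p(\TT^\infty)$, so the
supremum of $\|Dg\|_q$ is $\|D\|_r$ by the converse of H\"older's inequality.
\end{proof}

\subsection{Lebesgue spaces}
Up to a null set, $\Omega\setminus\Omega_0$ is a finite or countable disjoint union of
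atoms $\Omega_1,\Omega_2,\dots$, and a measurable function is a.e.\ constant on each
of them.

\begin{proof}[Proof of Theorem \ref{thm:lebesgue}]
Let $U_N=\bigcup_{1\leq j\leq N}\Omega_j$. Multiplication by $u\one_{U_N}$ has finite
rank, so that $\|M_u\|_{e,p\to q}\leq\|u\one_{\Omega\setminus U_N}\|_r$. Since
$r<\infty$, the right-hand side tends to $\|u\one_{\Omega_0}\|_r$.

For the converse, we may assume that $\mu(\Omega_0)>0$. Choose a probability measure
$d\nu=k\,d\mu$ on $\Omega_0$ with $k>0$. It is diffuse, so repeated halving of
$\Omega_0$ produces a Rademacher sequence $(w_n)$, with values $\pm1$ and orthonormal
in $L^2(\nu)$. Set $w_n=0$ outside $\Omega_0$. For $\psi\in L^1(\mu)$, we have
$\int w_n\psi\,d\mu=\int_{\Omega_0}w_n(\psi/k)\,d\nu\to0$. If $\|f\|_p\leq1$, Lemma
\ref{lem:general} with $x_n=w_nf$ yields
$\|M_u\|_{e,p\to q}\geq\|u\one_{\Omega_0}f\|_q$. The supremum over $f$ is
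$\|u\one_{\Omega_0}\|_r$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ale82} A. B. Aleksandrov, \emph{The existence of inner functions in a ball},
Mat. Sb. (N.S.) \textbf{118(160)} (1982), 147--163.

\bibitem{ABR01} S. Axler, P. Bourdon and W. Ramey, \emph{Harmonic function theory},
2nd ed., Springer, 2001.

\bibitem{Bay02} F. Bayart, \emph{Hardy spaces of Dirichlet series and their
composition operators}, Monatsh. Math. \textbf{136} (2002), 203--236.

\bibitem{Bay24} F. Bayart, \emph{Essential norms of composition operators and
multipliers acting between different Hardy spaces}, Ann. Fenn. Math. \textbf{49}
(2024), 713--729. Our numbering and comparisons refer to the preprint
arXiv:2306.12839.

\bibitem{BH64} A. Brown and P. R. Halmos, \emph{Algebraic properties of Toeplitz
operators}, J. Reine Angew. Math. \textbf{213} (1964), 89--102.

\bibitem{CM95} C. C. Cowen and B. D. MacCluer, \emph{Composition operators on spaces
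of analytic functions}, CRC Press, 1995.

\bibitem{Dem11} R. Demazeux, \emph{Essential norms of weighted composition operators
between Hardy spaces $H^p$ and $H^q$ for $1\leq p,q\leq\infty$}, Studia Math.
\textbf{206} (2011), 191--209.

\bibitem{FZ07} Z.-S. Fang and Z.-H. Zhou, \emph{Essential norms of weighted
composition operators between Hardy spaces in the unit ball}, arXiv:0709.1431.

\bibitem{FGS} T. Fern\'andez Vidal, D. Galicer and P. Sevilla-Peris,
\emph{Multipliers for Hardy spaces of Dirichlet series}, arXiv:2205.07961.

\bibitem{Goe01} T. E. Goebeler, \emph{Composition operators acting between Hardy
spaces}, Integral Equations Operator Theory \textbf{41} (2001), 389--395.

\bibitem{GM04} P. Gorkin and B. D. MacCluer, \emph{Essential norms of composition
operators}, Integral Equations Operator Theory \textbf{48} (2004), 27--40.

\bibitem{HLS97} H. Hedenmalm, P. Lindqvist and K. Seip, \emph{A Hilbert space of
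Dirichlet series and systems of dilated functions in $L^2(0,1)$}, Duke Math. J.
\textbf{86} (1997), 1--37.

\bibitem{Jar98} H. Jarchow, \emph{Compactness properties of composition operators},
Rend. Circ. Mat. Palermo (2) Suppl. \textbf{56} (1998), 91--97.

\bibitem{KT} T. Kiwerski and J. Tomaszewski, \emph{Essential norms of pointwise
multipliers in the non-algebraic setting}, arXiv:2212.06723.

\bibitem{Low82} E. L{\o}w, \emph{A construction of inner functions on the unit ball
in $\mathbb C^p$}, Invent. Math. \textbf{67} (1982), 223--229.

\bibitem{Mac85} B. D. MacCluer, \emph{Compact composition operators on $H^p(B_N)$},
Michigan Math. J. \textbf{32} (1985), 237--248.

\bibitem{Pau16} J. Pau, \emph{Integration operators between Hardy spaces on the unit
ball of $\mathbb C^n$}, J. Funct. Anal. \textbf{270} (2016), 134--176.

\bibitem{Rud86} W. Rudin, \emph{New constructions of functions holomorphic in the
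unit ball of $\mathbb C^n$}, CBMS Regional Conference Series in Mathematics, vol.~63,
Amer. Math. Soc., 1986.

\bibitem{Sha21} E. Shargorodsky, \emph{On the essential norms of Toeplitz operators
with continuous symbols}, J. Funct. Anal. \textbf{280} (2021); arXiv:2007.13178.

\end{thebibliography}

\end{document}
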